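\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath, amssymb, amsthm, booktabs}
\usepackage[ruled]{algorithm2e}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uB}{\underline{B}}

\title{Optimal Static Prices for Single Sample Multi-unit Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller has $k$ identical items, sees one sample from the value distribution of each buyer, and posts a single price. Let $\rho_k$ be the largest fraction of the optimal social welfare that the seller can guarantee. Nuti and Westbrook proved that $\rho_k\ge\frac12$, and found the leading term of $1-\rho_k$ for large $k$.

We study the price obtained by flipping a biased coin between two consecutive order statistics of the samples. For every $k\ge 2$, this price beats $\frac12$ and comes within $\frac1k$ of $\rho_k$. It is exactly optimal for $k=2$, where $\rho_2=\frac9{16}$, and for all sufficiently large $k$.

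We also prove that $u_k-\frac1k\le\rho_k\le u_k$, where $u_k$ is an explicit rational number arising from the Poisson limit. With known distributions, the Poisson limit is always the worst case. With a single sample it is not: $\rho_k=u_k$ if and only if $k\le2$, and $\rho_k=u_k-\frac{1+o(1)}{k}$ as $k\to\infty$.
\end{abstract}

\section{Introduction and motivation}

A seller who owns one item, and meets buyers one at a time, has to decide whether to sell without knowing what later buyers would have offered. The \emph{prophet inequality} measures the cost of this ignorance. If the buyers' values come from known independent distributions, the seller can secure half of the expected maximum value \cite{KS77}. One posted price suffices for this, and no strategy guarantees more \cite{SC84}.

With $k$ identical items, a static price does better. Hajiaghayi, Kleinberg and Sandholm \cite{HKS07} obtained a competitive ratio of $1-O(\sqrt{\log k/k})$. Chawla, Devanur and Lykouris \cite{CDL} chose the price at which the expected fraction of items sold equals the probability of not selling out. They showed that this price performs worst when demand is Poisson, and Jiang, Ma and Zhang \cite{JMZ} proved that its guarantee is optimal. So for known distributions, static pricing is understood for every $k$.

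Much less is known when the seller has only one sample from each distribution, a model introduced in \cite{AKW14}. The $k^{\text{th}}$ largest sample is a $\frac12$-competitive price. This was proved for $k=1$ by Rubinstein, Wang and Weinberg \cite{RWW20}, for $k=2$ by Pashkovich and Sayutina \cite{PS23}, and for all $k$ by Nuti and Westbrook \cite{NW24}, whose paper is the closest to ours. Nuti and Westbrook also showed that the best static price has ratio $1-(1+o(1))\sqrt{2\log k/k}$. They note that their bound for a fixed $k$ is not optimal. It gives up a term of order $k^{-1/2}$, and for $k\le10$ it is below $\frac12$. This leaves the following question:

\begin{quote}
\emph{For a given supply $k$, which static price should a seller with a single sample post, and what does it guarantee?}
\end{quote}

\subsection{Our results}

There are $n\ge k$ buyers. Buyer $i$ has value $X_i$, the seller sees a sample $Y_i$, and both are drawn from a continuous distribution $\mathcal D_i$ on $[0,\infty)$ with finite mean. All draws are independent. As in \cite{NW24}, $X^j$ and $Y^j$ denote the $j^{\text{th}}$ largest value and sample. A \emph{static pricing strategy} is any measurable, possibly randomized, map from the samples to a price. Buyers whose values exceed the price are served in order of arrival while supply lasts. The competitive ratio is the infimum, over all instances, of the expected welfare divided by $\EX[X^1+\dots+X^k]$. We write $\rho_k$ for the supremum of this ratio over all static pricing strategies.

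We study the following strategy, which has a real parameter $s\in[1,k]$.

\begin{algorithm}[ht]
\caption{A coin flip between two consecutive samples}\label{alg}
$r\leftarrow\lceil s\rceil$ and $\omega\leftarrow r-s$\\
$R\leftarrow r-1$ with probability $\omega$, and $R\leftarrow r$ otherwise\\
Post the price $Y^R$, and sell to the first $k$ buyers whose values exceed it
\end{algorithm}

Let $W$ be the number of tails before the $k^{\text{th}}$ head of a fair coin, and put
\[
p_i=\Pr(W=i)=\binom{k+i-1}{i}2^{-k-i},\qquad A_t=\Pr(W\ge t),\qquad B_t=\EX\min\{W,t\}=\sum_{i=1}^tA_i .
\]
For $n\to\infty$ identically distributed buyers, which we call the \emph{Poisson limit}, $A_t$ is the probability that the price $Y^t$ does not sell out, and $B_t$ is the expected number of items it sells. Every quantity indexed by an integer rank is extended to real ranks by linear interpolation, so that $A_s=\EX[A_R]$, for example. Since $A_t\ge A_k=\frac12$ for $t\le k$, there is a unique $s_k\in[1,k]$ with $kA_{s_k}=B_{s_k}$. We define
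\[u_k=A_{s_k}.\]

Our guarantee involves a small correction to $B_s$. Let $\Bin(m)$ denote a binomial variable with parameters $m$ and $\frac12$, independent of everything else. For an integer $L\ge1$, set $\mu_L(l)=\min\{l,2L-l\}$ if $l\le2L$, and $\mu_L(l)=l\bmod2$ otherwise. Define
\[
B^L_t=\sum_{l=t}^{t+k-1}\Pr\Big(\frac{l-\mu_L(l)}2+\Bin(\mu_L(l))\le t-1\Big),\qquad \uB_s=\min_{1\le L\le2k}B^L_s .
\]

\begin{theorem}\label{thm:lower}
For every $k$ and $s\in[1,k]$, Algorithm \ref{alg} has a competitive ratio of at least $\min\{A_s,\uB_s/k\}$. Furthermore, $\uB_s\ge B_s-1$.
\end{theorem}

The guarantee holds even if the arrival order is chosen after all randomness is revealed. It also holds in the two-sided game of Googol \cite{CCES20}, where an adversary picks two numbers per buyer and a fair coin decides which is the sample. Taking $s=k$ recovers the $\frac12$ of \cite{NW24}.

By analogy with \cite{CDL,JMZ}, one would expect that $\rho_k=u_k$ for all $k$. We show that this is nearly true for every $k$, but exactly true only for $k\le 2$.

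\begin{theorem}\label{thm:upper}
For every $k$, we have $u_k-\frac1k\le\rho_k\le u_k$, and $\rho_k=u_k$ if and only if $k\le2$. In particular, $\rho_2=\frac9{16}$. For every $k\ge2$, we have $\rho_k>\frac12$.
\end{theorem}

For small $k$ the two bounds are much closer than $\frac1k$. For example, $\frac{91}{152}\le\rho_3<\frac{163}{272}$. The following table evaluates the formulas above, with decimals rounded in the safe direction.\footnote{For $k=2$, \cite{PS23} show that deterministic mechanisms cannot beat $\frac12$. Algorithm \ref{alg} is randomized. With known distributions, the optimal static ratio for $k=2$ is about $0.586$ \cite{CDL}.}

\begin{center}
\begin{tabular}{lccccc}
\toprule
$k$&2&3&4&5&10\\
\midrule
Previous guarantee \cite{PS23,NW24}&$1/2$&$1/2$&$1/2$&$1/2$&$1/2$\\
Guarantee of Theorem \ref{thm:lower}&$9/16$&0.5986&0.6171&0.6289&0.6925\\
\quad obtained with $s=$&$7/4$&$47/19$&$13/4$&4.0571&7.919\\
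Upper bound $u_k$&$9/16$&0.5993&0.6259&0.6457&0.7018\\
\bottomrule
\end{tabular}
\end{center}

Finally, we close the gap for large $k$. For an instance $I$, let $S_t(I)$ be the expected number of items sold at price $Y^t$, and let $S^*_s=\inf_IS_s(I)$.

\begin{theorem}\label{thm:large}
For all sufficiently large $k$, there is a unique $\hat s\in[1,k]$ with $kA_{\hat s}=S^*_{\hat s}$. Algorithm \ref{alg} with $s=\hat s$ is an optimal static pricing strategy, and $\rho_k=A_{\hat s}$. As $k\to\infty$, we have $\hat s=s_k+o(1)$ and
\[
\rho_k=u_k-\frac{1+o(1)}k=1-\sqrt{\frac{2\log k-4\log\log k-2\log(4\pi)+o(1)}{k}} .
\]
\end{theorem}

We have no closed form for $S^*_s$, and we have not computed how large $k$ must be. For the finitely many $k\ge3$ that Theorem \ref{thm:large} does not cover, the exact value of $\rho_k$ remains open.

\subsection{Our techniques}

We use the standard framework of \cite{AKW14,RWW20,CCES20,NW24}. We sort the $2n$ values and samples together, and compare the algorithm with the prophet on the top $j$ positions, for each $j$. The two ends of this range correspond to the two hard instances of \cite{CDL}. At $j=1$ the danger is selling out, and as $j\to\infty$ the danger is selling too little. The difficulty is to show that no intermediate $j$ is worse. For $k=2$, every $j$ is tight in the Poisson limit, so the argument cannot afford any loss.

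We first show that the worst case has independent positions below the top $j$. We then track the algorithm's surplus as $j$ grows. Each increment is at least the expectation of one fixed function that changes sign once. A likelihood ratio argument, in the spirit of total positivity \cite{Kar68}, now shows that either the surplus has never decreased, or it will never increase again. In both cases, one of the two ends controls it.

For the upper bounds, Ramsey's theorem reduces an arbitrary strategy to a lottery over ranks. This use of Ramsey's theorem follows \cite{CDFS19,NV23}. The Poisson limit fails to be the worst case because, for $t<k$, correlation between a buyer's value and sample near the price $Y^t$ can reduce sales. Theorem \ref{thm:large} rests on showing that nearly worst instances have sales that vary smoothly with the rank, so that spreading the lottery over more ranks cannot help.

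\subsection{Further related work}

Strategies that are not static can achieve $1-O(k^{-1/2})$ from one sample \cite{AKW14}, and a ratio of $\frac12$ was recently obtained for all matroids \cite{ABH26}. Ezra \cite{Ezr24} studies static thresholds for one item with many samples. Chawla and Dang \cite{CD26} treat combinatorial valuations in the game of Googol.

\section{A coin flip between two samples as price}

In this section we prove Theorem \ref{thm:lower}.

\subsection{Preliminaries}

Condition on the unordered pairs $\{X_i,Y_i\}$, and list their members as $a_1>\dots>a_{2n}$. Set $a_l=0$ for $l>2n$, and regard $\{2n+1,2n+2\},\{2n+3,2n+4\},\dots$ as dummy buyers.

More generally, a \emph{pairing} $P$ is a matching on the positive integers, not necessarily perfect. Each matched pair of positions receives one label $X$ and one label $Y$ in random order. Each unmatched position is labeled by a fair coin, and all these choices are independent. A position is \emph{closing} if it is matched to an earlier one, and \emph{opening} otherwise. We write $P^j$ for the pairing that keeps only the pairs inside $\{1,\dots,j\}$.

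Among the first $l$ positions, let $N_l$ count the $X$'s, $M_l$ the $Y$'s, and $c_l$ the closing positions. Put $m_l=l-2c_l$, so that $m_{l+1}=m_l\pm1$. Both $N_l$ and $M_l$ are distributed as $c_l+\Bin(m_l)$. Their mass function is symmetric about $l/2$, and does not increase with the distance from $l/2$.

The demand $Q_t$ at price $Y^t$ is the number of $X$'s before the $t^{\text{th}}$ $Y$. Since $Q_t\ge a$ exactly when $M_{a+t-1}\le t-1$, the expected sales are
\begin{equation}\label{eq:sales}
S_t(P)=\EX\min\{Q_t,k\}=\sum_{l=t}^{t+k-1}\Pr(M_l\le t-1).
\end{equation}
If $m_l=\mu_L(l)$ for all $l$, this is $B^L_t$. For the empty pairing, which describes the Poisson limit, it is $B_t$. To see this, stop at the $t^{\text{th}}$ $Y$ or the $k^{\text{th}}$ $X$, and apply Wald's identity.

We need four lemmas, whose proofs are in the appendix. The first identifies the pairings that minimize sales.

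\begin{lemma}\label{lem:sales}
Let $P$ be a pairing, $s\in[1,k]$, and $t\in\{1,\dots,k\}$. Then $S_s(P)\ge\uB_s$. Also, $t-1\le\EX Q_t\le t$ and $\EX(Q_t-k)^+\le t-B_t$. Consequently, $B_t-1\le S_t(P)\le t$.
\end{lemma}

Call the $\min\{Q_R,k\}$ lowest $X$'s above the price the \emph{picks}. Whatever the arrival order, the algorithm serves at least as many buyers in the top $j$ positions as there are picks there. Let $\Gamma_j(P)$ be the expected number of picks in the top $j$ positions. The next lemma says that correlations reaching below position $j$ only help.

\begin{lemma}\label{lem:unpair}
For every pairing $P$ and every $j$, we have $\Gamma_j(P)\ge\Gamma_j(P^j)$.
\end{lemma}

The third lemma will control the effect of a closing position.

\begin{lemma}\label{lem:key}
Let $1\le t\le k$ and $2\le j\le t+k$. Let $H=c+\Bin(m)$, where $c,m\ge0$ are integers with $2c+m=j-2$. If $W$ is independent of $H$, then
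\[\Pr(H+\Bin(t+k-j)=t-1)\ \ge\ \Pr(H+W=t-1)+A_t\Pr(H=k-1).\]
\end{lemma}

The last is a standard likelihood ratio fact.

\begin{lemma}\label{lem:cross}
Let $H=c+\Bin(m)$ and $H'=c'+\Bin(m')$, with $c\le c'$ and $c+m\le c'+m'$. Suppose that $f$ is nonnegative up to some point and nonpositive after it. If $\EX f(H')>0$, then $\EX f(H)\ge0$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:lower}}

Fix $P$ and a number $0\le\rho\le A_s$. Define the surplus
\[D_j=\Gamma_j(P^j)-\rho\,\EX\min\{M_j,k\},\qquad D_0=0 .\]
Let $\alpha_t(\theta)=A_{t-\theta}\one\{\theta<t\}$ and $f(\theta)=\EX[\alpha_R(\theta)]-\rho\one\{\theta<k\}$. Then $f(\theta)\ge A_s-\rho\ge0$ for $0\le\theta\le r-2$, and $f(\theta)\le0$ for $\theta\ge r$. So Lemma \ref{lem:cross} applies to $f$.

\begin{claim}\label{cl:step}
If $j$ is opening, then $2(D_j-D_{j-1})=\EX f(M_{j-1})$. If $j$ is closing, then
\[2(D_j-D_{j-1})\ge\min\{\EX f(M_j-1),\ \EX f(M_j)\}.\]
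\end{claim}

\begin{proof}
Fix $R=t$. For a finite word of labels, let $V$ be the expected number of picks inside the word when all later labels are fair coins. We examine how $V$ changes when a letter is appended to a word with $a$ $X$'s and $\theta$ $Y$'s, where $a+\theta=j-1$.

If $\theta\ge t$, nothing changes. Otherwise $V=\EX\min\{a,(k-Q')^+\}$, where $Q'$ counts the later $X$'s that precede $t-\theta$ later $Y$'s. Appending $X$ then adds $\Pr(Q'\le k-1-a)$. With $e=(t+k-j)^+$, the gain from appending $X$ is in both cases
\[h(\theta)=\Pr(\theta+\Bin(e)\ge t)-\one\{\theta\ge t\}.\]
Appending a fair coin adds, on average, the probability that the new position is a pick, which is $\frac12\alpha_t(\theta)$. So the gain from appending $Y$ is $\alpha_t(\theta)-h(\theta)$.

If $j$ is opening, its label is a fair coin independent of the earlier labels, and $\EX\min\{M_j,k\}$ grows by $\frac12\Pr(M_{j-1}<k)$. This gives the first statement.

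Suppose $j$ is closing, and let $H=M_j-1$. This counts the $Y$'s outside the pair containing $j$, so it is independent of the labels of that pair. With equal probability, we append $X$ to a word with $H+1$ $Y$'s, or $Y$ to a word with $H$ $Y$'s. Also, $\EX\min\{M_j,k\}$ grows by $\frac12\Pr(H<k)$. Hence
\[2(D_j-D_{j-1})=\EX f(H)+\EX[\kappa_R],\quad\text{where}\quad \kappa_t=\Pr(H+\Bin(e)=t-1)-\Pr(H=t-1).\]
If $j\ge r+k$, then $e=0$ for both possible ranks, so $\kappa_R=0$ and we are done. Otherwise, Lemma \ref{lem:key} applies to both ranks. With $p_i=0$ for $i<0$, we have $\alpha_t(\theta)-\alpha_t(\theta+1)=\one\{\theta=t-1\}-p_{t-1-\theta}$. Therefore
\begin{align*}
2(D_j-D_{j-1})-\EX f(H+1)&=\Pr(H+\Bin(R+k-j)=R-1)\\
&\qquad-\Pr(H+W=R-1)-\rho\Pr(H=k-1)\\
&\ge(A_s-\rho)\Pr(H=k-1)\ \ge\ 0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The bound $\uB_s\ge B_s-1$ follows from Lemma \ref{lem:sales}. Take $\rho=\min\{A_s,\uB_s/k\}$. The algorithm's conditional expected welfare is at least $\sum_j(a_j-a_{j+1})\Gamma_j(P)$, and the prophet's is $\sum_j(a_j-a_{j+1})\EX\min\{M_j,k\}$. By Lemma \ref{lem:unpair}, it is enough to prove $D_j\ge0$ for each $j$.

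Fix $j$ and replace $P$ by $P^j$. This does not change $D_1,\dots,D_j$, and it makes every later position opening. There are two cases.

Suppose that $\EX f(M_l)>0$ for some $l\ge j$. The two endpoints $c_i$ and $i-c_i$ of the support of $M_i$ are nondecreasing in $i$. So Lemma \ref{lem:cross}, with $H'=M_l$, shows that all the expectations in Claim \ref{cl:step} are nonnegative for steps $1,\dots,j$. Hence $D_j\ge D_0=0$.

Otherwise, $D_{l+1}-D_l=\frac12\EX f(M_l)\le0$ for all $l\ge j$. By Lemma \ref{lem:sales},
\[D_j\ge\lim_{l\to\infty}D_l=S_s(P^j)-\rho k\ge\uB_s-\rho k\ge0 .\qedhere\]
\end{proof}

\section{Impossibility of beating $u_k$}

\subsection{Preliminaries}

The following lemma, proved in the appendix, says that no strategy outperforms a lottery over ranks on the two kinds of hard instance. Rank $0$ stands for an infinite price, so $S_0=0$. We also set $A_\infty=0$ and $B_\infty=S_\infty=k$.

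\begin{lemma}\label{lem:ramsey}
There is a probability distribution $w$ on $\{0,1,2,\dots,\infty\}$ such that $\sum_tw_tA_t\ge\rho_k$, and such that for every sequence of instances $I_n$ with $n$ buyers,
\[\sum_tw_t\limsup_{n\to\infty}S_t(I_n)\ge k\rho_k .\]
\end{lemma}

We will also use the relation $2(i+1)p_{i+1}=(k+i)p_i$, which telescopes to
\begin{equation}\label{eq:tele}
\sum_{i<t}(k-i)p_i=2tp_t .
\end{equation}

\subsection{Proof of Theorem \ref{thm:upper}}

\begin{proof}
Theorem \ref{thm:lower} with $s=s_k$ gives $\rho_k\ge u_k-\frac1k$. For $k\ge2$, we have $\uB_k=B_k>k/2$, because by \eqref{eq:mono} in the appendix each term of \eqref{eq:sales} with $t=k$ is smallest when $m_l=l$. Taking $s$ slightly below $k$ then gives $\rho_k>\frac12$.

For the upper bound, let $s=s_k$, $r=\lceil s\rceil$, $\omega=r-s$ and $\lambda=A_r/p_{r-1}$. Consider $\mathcal L_t=B_t+\lambda A_t$, whose increments are
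\[\mathcal L_{t+1}-\mathcal L_t=p_t\Big(\frac{A_{t+1}}{p_t}-\lambda\Big).\]
The ratio $p_{i+1}/p_i$ is nonincreasing in $i$, and so $A_{t+1}/p_t=\sum_{i\ge1}p_{t+i}/p_t$ is nonincreasing in $t$. Both are strictly decreasing if $k\ge2$. Thus $\mathcal L$ is maximized at $r-1$ and $r$, and for $k\ge2$ nowhere else. Its maximum is $\mathcal L_s=(k+\lambda)u_k$. Lemma \ref{lem:ramsey}, applied to identically distributed buyers, gives
\begin{equation}\label{eq:dual}
(k+\lambda)\rho_k\le\sum_tw_t\mathcal L_t\le(k+\lambda)u_k .
\end{equation}

For $k=1$, we have $u_1=\uB_1=\frac12$. For $k=2$, we have $s_2=\frac74$ and $u_2=\frac9{16}$, and every pairing satisfies
\[S_{7/4}(P)=\tfrac14\big(\tfrac12+\Pr(M_2=0)\big)+\tfrac34\big(\tfrac32-\Pr(M_2=0)\big)\ge\tfrac98 ,\]
because $\Pr(M_2=0)\le\frac14$. So Theorem \ref{thm:lower} matches the upper bound in both cases.

Now let $k\ge3$, and suppose that $\rho_k=u_k$. Equality in \eqref{eq:dual} forces $w$ to be supported on $\{r-1,r\}$, with $\sum_tw_tA_t=u_k$. So $w$ is the law of $R$. We will contradict Lemma \ref{lem:ramsey} by finding instances whose sales $S_s$ tend to a limit below $B_s$.

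First note that $s<k-\frac12$. Indeed, \eqref{eq:tele} gives $B_k=k-(2k-1)p_{k-1}$, so
\[B_{k-1/2}-kA_{k-1/2}=\tfrac14\big(2k-1-(10k-4)p_{k-1}\big)>0,\]
since $p_{k-1}\le\frac3{16}$ for $k\ge3$.

By \eqref{eq:sales}, we can write $S_s(P)=\sum_lg_l(m_l)$. Let $l^*=r+k-1$ if $r<k$, and $l^*=2k-2$ if $r=k$. Then $g_l$ is constant for $l>l^*$. If $r<k$, then $g_{l^*}=(1-\omega)\Pr(M_{l^*}\le r-1)$ and $l^*\ge2r$. If $r=k$, then $g_{l^*}=1-\omega+(2\omega-1)\Pr(M_{l^*}\le k-2)$ and $\omega>\frac12$. In both cases, \eqref{eq:mono} shows that
\[\delta=g_{l^*}(l^*)-g_{l^*}(l^*-2)>0 .\]

Take $2k$ buyers with disjoint supports inside $[1,2]$. Each of the other $n-2k$ buyers is uniform on $[2,3]$ with probability $\nu/(n-2k)$, and uniform on $[0,1]$ otherwise. As $n\to\infty$, the list begins with $J\sim\operatorname{Poisson}(2\nu)$ opening positions, followed by $2k$ pairs of adjacent positions. So $m_l=l$ for $l\le J+1$, while $m_{J+2}=J$. The sales equal $B_s$ if $J\ge l^*-1$, and $B_s-\delta$ if $J=l^*-2$. The limiting sales are therefore at most
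\[B_s-\delta\Pr(J=l^*-2)+k\Pr(J<l^*-2),\]
which is less than $B_s$ when $\nu$ is large.
\end{proof}

\section{The optimal price for large $k$}

\subsection{Preliminaries}

In this section, asymptotic notation refers to $k\to\infty$, and implied constants are absolute. We need three more lemmas, again proved in the appendix. The first describes the Poisson limit near $s_k$.

\begin{lemma}\label{lem:asym}
Let $d=k-s_k$. Then $d^2/k=2\log k-4\log\log k-2\log(4\pi)+o(1)$. Uniformly for $|t-s_k|\le2k^{1/3}$, we have $1-A_t\sim d/k$, $t-B_t\to2$, and $kp_t\to\infty$.
\end{lemma}

The second says that the loss of one sale allowed by Lemma \ref{lem:sales} really occurs.

\begin{lemma}\label{lem:one}
Uniformly for $|s-s_k|\le1$, we have $S^*_s=B_s-1+o(1)$.
\end{lemma}

The third says that in a nearly worst instance, sales vary smoothly with the rank.

\begin{lemma}\label{lem:smooth}
Let $|s-s_k|\le1$ and $r=\lceil s\rceil$. If $S_s(I)\le B_s+\frac1{10}$, then for $|t-r|\le k^{1/3}$,
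\[|S_{t+1}(I)-2S_t(I)+S_{t-1}(I)|=O(k^{-1/2}).\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:large}}

\begin{proof}
The function $S^*_s$ is continuous and nondecreasing, and $\uB_s\le S^*_s\le B_s$. So $S^*_s-kA_s$ is strictly increasing, nonpositive at $s_k$ and nonnegative at $k$, and $\hat s$ exists and is unique. By Lemma \ref{lem:sales}, $0\le B_{\hat s}-kA_{\hat s}\le1$. The increasing function $B_s-kA_s$ vanishes at $s_k$, and its slope near $s_k$ tends to infinity by Lemma \ref{lem:asym}. Hence $\hat s=s_k+o(1)$.

From now on, $s=\hat s$, $r=\lceil s\rceil$ and $\rho=A_s$. Lemmas \ref{lem:asym} and \ref{lem:one} give
\[k\rho=S_s^*=ku_k-1+o(1)=s-3+o(1)=k-d-3+o(1).\]
The stated expansions follow once we show that Algorithm \ref{alg} is $\rho$-competitive and that $\rho_k\le\rho$.

\medskip\noindent\textbf{The algorithm is $\rho$-competitive.}
Fix an instance and a level $x>0$. Let $P$ be the random pairing, and let $J$ be the number of values and samples above $x$. By Lemma \ref{lem:unpair} and integration over $x$, it suffices to prove $\EX[D_J]\ge0$.

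Under $P^j$, given $R$ and $M_j$, the expected number of picks after position $j$ is $B_{(R-M_j)^+}$. Therefore
\begin{equation}\label{eq:tail}
D_j=S_s(P^j)-\rho k+\EX\gamma(M_j),\qquad\text{where}\quad\gamma(\theta)=\rho(k-\theta)^+-\EX[B_{(R-\theta)^+}].
\end{equation}
We have $\gamma(\theta)\ge0$ for $\theta\ge r$. Since $B_t\le t$, we also have $\gamma(\theta)\ge-4+(1-\rho)\theta$ for $\theta<r$, where $1-\rho\ge k^{-1/2}$.

These bounds imply that $\EX\gamma(M)\ge0$ whenever $M$ is a sum of independent Bernoulli variables with $\EX M\ge k/5$. Indeed, such a sum is unimodal, with its mode within $1$ of its mean \cite{Dar64}, so its mass function is nondecreasing on $[0,k/6]$. On that range, $-4+(1-\rho)\theta$ is increasing and has a positive sum, so Chebyshev's sum inequality applies. Beyond that range, $\gamma\ge0$.

Suppose first that $\EX J\ge2k/5$. The number $M_J$ of samples above $x$ then satisfies $\EX\gamma(M_J)\ge0$. Moreover, $\EX[S_s(P^J)]\ge S^*_s=\rho k$. To see this, insert many identically distributed buyers into a gap opened at $x$; as their number grows, the sales of this instance converge to $\EX[S_s(P^J)]$. So \eqref{eq:tail} gives $\EX[D_J]\ge0$.

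Suppose instead that $\EX J<2k/5$. For $j<r$, we have $D_j\ge0$ by Claim \ref{cl:step}, because only arguments $\theta\le r-2$ of $f$ occur. Lemma \ref{lem:sales} gives $S_s(P^j)\ge\rho k-1$. So \eqref{eq:tail} shows that $D_j\ge-1$ for $j\ge r$, and that $D_{r-1}\ge-5+(1-\rho)(r-1)/2\ge1$. Hence
\[\EX[D_J]\ge\Pr(J=r-1)-\Pr(J\ge r).\]
Write $J=\sum_i\xi_i$ as a sum of independent indicators. Then
\[r\Pr(J\ge r)\le\sum_i\EX[\xi_i]\Pr(J-\xi_i\ge r-1)\le\EX[J]\Pr(J\ge r-1)\le\tfrac r2\Pr(J\ge r-1).\]
So $\Pr(J\ge r)\le\Pr(J=r-1)$, and again $\EX[D_J]\ge0$.

\medskip\noindent\textbf{No strategy does better.}
Let $0<\epsilon\le\frac1{10}$, choose $I$ with $S_s(I)\le S_s^*+\epsilon$, and write $S_t=S_t(I)$. Call $\{t:|t-r|\le k^{1/3}\}$ the \emph{window}. In it, $t-4\le S_t\le t$ by Lemmas \ref{lem:sales} and \ref{lem:asym}. Put $\sigma=S_r-S_{r-1}$. For $b=\lceil k^{1/4}\rceil$, Lemma \ref{lem:smooth} gives $b+O(1)=S_{r+b}-S_r=b\sigma+O(1)$, so $\sigma=1+O(k^{-1/4})$.

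Let $\lambda=\sigma/p_{r-1}$ and $\mathcal L_t=S_t+\lambda A_t$, so that $\mathcal L_{r-1}=\mathcal L_r$. In the window,
\begin{equation}\label{eq:growth}
\frac{p_t}{p_{t-1}}=1+\frac{k-t-1}{2t}=1+\Theta\Big(\sqrt{\tfrac{\log k}{k}}\Big),
\end{equation}
and so $\lambda p_t=1+o(1)$ there. The second difference of $\lambda A_t$ is $-\lambda(p_t-p_{t-1})=-\Theta(\sqrt{\log k/k})$, which dominates that of $S_t$. Thus $\mathcal L$ is concave in the window, is largest at $r-1$ and $r$, and falls by $\Omega(k^{1/6})$ at both ends.

Outside the window, we use the bound $\mathcal L_t\le\mathcal M_t=\min\{t,k\}+\lambda A_t$. At the two ends, $\mathcal M_t\le\mathcal L_t+4<\mathcal L_r$. For $t<k$, the increment $\mathcal M_{t+1}-\mathcal M_t=1-\lambda p_t$ is nonincreasing in $t$. By \eqref{eq:growth}, $p_t/p_{r-1}$ differs from $1$ by $\Omega(k^{-1/6})$ at the ends, which outweighs the error in $\sigma$. So the increment is positive at the left end and negative at the right end. It is also negative for $t\ge k$. Hence $\mathcal M_t<\mathcal L_r$ everywhere outside the window.

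Finally, shift $I$ upwards and pad it with buyers below all the existing ones. This does not change $S_t$ for $t\le k$, and for $t>k$ we used only $S_t\le k$. Lemma \ref{lem:ramsey} now gives
\[(k+\lambda)\rho_k\le\mathcal L_r=S_s(I)+\lambda A_s\le(k+\lambda)\rho+\epsilon .\]
Since $\epsilon$ is arbitrary, $\rho_k\le\rho$.
\end{proof}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma \ref{lem:sales}}

Raising $m_l$ by $2$ replaces $M_l=H+1$ by $H+\Bin(2)$, where $H$ is a shifted binomial centered at $l/2-1$. We have
\begin{equation}\label{eq:mono}
\Pr(H+\Bin(2)\le t-1)-\Pr(H+1\le t-1)=\tfrac14\big(\Pr(H=t-1)-\Pr(H=t-2)\big).
\end{equation}
So $\Pr(M_l\le t-1)$ is nonincreasing in $m_l$ if $l\le2t-1$, and nondecreasing if $l\ge2t-1$. This monotonicity is due to Nuti and Vondr\'ak \cite{NV23}.

Write $S_s(P)=\sum_lg_l(m_l)$. We claim that for some $1\le l_0\le2k$, the function $g_l$ is nonincreasing for $l\le l_0$ and nondecreasing for $l>l_0$. For $s=1$, take $l_0=1$. Otherwise, the two ranks $r-1$ and $r$ agree on the direction except at $l=2r-2$. There, symmetry gives $g_l=1-\omega+(2\omega-1)\Pr(M_l\le r-2)$, which is monotone. This proves the claim.

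Let $L=l_0-c_{l_0}$, so that $m_{l_0}=\mu_L(l_0)$. The sequence $m_l$ is nonnegative, starts at $m_0=0$, and moves by $\pm1$. Hence $m_l\le\mu_L(l)$ for $l\le l_0$, and $m_l\ge\mu_L(l)$ for $l>l_0$. It follows that $S_s(P)\ge B_s^L\ge\uB_s$.

Next, treat an unmatched position as a buyer whose other number is $-\infty$. Let $Y^t_{-i}$ be the $t^{\text{th}}$ largest sample of the buyers other than $i$, with $Y^0_{-i}=\infty$. Then $Y^t_{-i}\le Y^t\le Y^{t-1}_{-i}$. Exchanging $X_i$ with $Y_i$ gives $\sum_i\Pr(X_i>Y^t_{-i})=\sum_i\Pr(Y_i>Y^t_{-i})=t$, and likewise for $t-1$. So $t-1\le\EX Q_t\le t$.

Finally, $\EX(Q_t-k)^+=\sum_{l\ge t+k}\Pr(M_l\le t-1)$. Every term has $l\ge2t$, so the sum is largest for the empty pairing. In that case $\EX Q_t=t$, and the sum equals $t-B_t$. \qed

\subsection{Proof of Lemma \ref{lem:unpair}}

Fix $R=t$. The number of picks in the top $j$ positions is
\[\min\{N_j,Q_t\}-\sum_{i=1}^j\one\{N_j\ge i,\ Q_t\ge i+k\}.\]
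The first term depends only on the first $j$ labels, which have the same law under $P$ and $P^j$. Fix $i$, and put $l=i+k+t-1$ and $y=i+k-1$. The $i^{\text{th}}$ event is $E=\{N_j\ge i,\ N_l>y\}$. It suffices to show that passing from $P$ to $P^j$ does not decrease $\Pr(E)$. We may assume that $l>j$ and ignore pairs not contained in $\{1,\dots,l\}$. We break the other pairs of $P\setminus P^j$ one at a time, in two stages.

\emph{First, break the pairs $\{u,v\}$ with $u\le j<v\le l$.} Let $N'_j$ and $N'_l$ be the counts with $u$ and $v$ omitted. Breaking the pair changes $4\Pr(E)$ by
\[\Pr(N_j'\ge i-1,\ N_l'=y-1)-\Pr(N_j'\ge i,\ N_l'=y).\]
Write $N_j'=F+Z$ and $N_l'=F+G$, where $Z$ counts the $X$'s that the other pairs of this kind place in the top $j$. Each such pair contributes exactly $1$ to $N'_l$, so $F$, $G$ and $Z$ are independent. Given $Z=z$, the change is
\[\sum_{x\ge i-z}\big(\Pr(F=x-1)-\Pr(F=x)\big)\Pr(G=y-x).\]
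Since $F$ is unimodal, the summands are first nonpositive and then nonnegative. Their sum over all $x$ is $\Pr(N'_l=y-1)-\Pr(N'_l=y)$. This is nonnegative, because $N_l'$ is centered at $l/2-1\le y-\frac12$. So every tail sum is nonnegative.

\emph{Then, break the pairs $\{u,v\}$ with $j<u<v\le l$.} Let $G$ count the $X$'s in the other positions of $(j,l]$. After the first stage, $G$ is independent of $N_j$. Breaking the pair changes $4\Pr(E)$ by
\[\sum_{x=i}^j\Pr(N_j=x)\psi(x),\qquad\text{where}\quad\psi(x)=\Pr(G=y-1-x)-\Pr(G=y-x).\]
The function $\psi$ is antisymmetric about $x_0=(i+j+k-t)/2$, and nonnegative for $x\le x_0$. If $x_0<x\le j$, then the reflection $x'=2x_0-x$ satisfies $i\le x'<x_0$, since $t\le k$. Also $\Pr(N_j=x')\ge\Pr(N_j=x)$, since $x_0\ge j/2$. So each negative term is offset by its reflection. \qed

\subsection{Proof of Lemma \ref{lem:key}}

Let $e=t+k-j$, so that $0\le e\le2k-2$. Put $b_i=\Pr(\Bin(e)=i)$ and $q_i=\Pr(H=t-1-i)$. The sequence $q$ is symmetric and unimodal about $(e+t-k)/2\le e/2$. By the symmetry of $H$, we have $\Pr(H=k-1)=q_e$.

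Set $z_i=q_i-q_e$. Then $z_i\ge0$ for $0\le i\le e$, $z_i\le0$ for $i>e$, and $z_i$ is nonincreasing for $i\ge e/2$. Since $\sum_{i<t}p_i=1-A_t$, the left side of the desired inequality minus the right side is
\[\sum_{i=0}^eb_iz_i-\sum_{i=0}^{t-1}p_iz_i\ \ge\ \sum_{i=0}^{\min\{e,t-1\}}(b_i-p_i)z_i .\]
We split the last sum at $h=\lceil e/2\rceil$, noting that $h\le k-1$.

Suppose $i<h$ and $z_i>0$. Then $q_i>0$, so $t-1-i\le j-2$, which means $e\le k+i-1$. The probability $\Pr(\Bin(m)=i)$ is nonincreasing in $m$ for $m\ge2i$. Hence $p_i=\frac12\Pr(\Bin(k+i-1)=i)\le b_i$, and these terms are nonnegative.

For the terms with $i\ge h$, summation by parts reduces the problem to showing that $\Sigma_v=\sum_{i=h}^v(b_i-p_i)\ge0$ for $h\le v\le k-1$. For $h\le i\le e$,
\[\frac{b_{i+1}}{b_i}=\frac{e-i}{i+1}\le\frac{k+i}{2(i+1)}=\frac{p_{i+1}}{p_i}.\]
So for $i\ge h$, the sign of $b_i-p_i$ can only change from positive to negative, and $\Sigma_v\ge\min\{0,\Sigma_{k-1}\}$. Finally, $\Pr(W\le k-1)=\frac12$ and $\Pr(W\le h-1)=\Pr(\Bin(k+h-1)\ge k)$, so
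\[\Sigma_{k-1}=\big(\Pr(\Bin(e)\ge h)-\tfrac12\big)+\big(\Pr(\Bin(k+h-1)\ge k)-\Pr(\Bin(e)\ge k)\big).\]
Both brackets are nonnegative, the second because $k+h-1\ge e$. \qed

\subsection{Proof of Lemma \ref{lem:cross}}

On the support of $H$, we have $\Pr(H=x+1)/\Pr(H=x)=(c+m-x)/(x+1-c)$. This increases with both $c$ and $c+m$. Hence, for $x<y$,
\[\Pr(H=x)\Pr(H'=y)\ge\Pr(H=y)\Pr(H'=x),\]
since the right side vanishes unless $[x,y]$ lies in both supports. Multiplying by $f^+(x)f^-(y)$ and summing gives $\EX f^+(H)\,\EX f^-(H')\ge\EX f^-(H)\,\EX f^+(H')$. As $\EX f^+(H')>\EX f^-(H')$, it follows that $\EX f^+(H)\ge\EX f^-(H)$. \qed

\subsection{Proof of Lemma \ref{lem:ramsey}}

Fix $n\ge k$, let $\epsilon=1/n$, and take a strategy with ratio at least $\rho_k-\epsilon$. We run it on $n+1$ buyers. For now, the last buyer is uniform on $[0,\epsilon]$.

Choose disjoint intervals $K_1<K_2<\cdots$ in $[1,1+\epsilon]$, and let $U_a$ be independent and uniform on $K_a$. For a set $T$ of $n$ indices and $a\notin T$, let $\pi(T,a)$ be the probability that the price is below $U_a$, when the first $n$ samples are $(U_b)_{b\in T}$ in random order. Color each set $T'$ of $n+1$ indices by the list of the numbers $\pi(T'\setminus\{a\},a)$, in increasing order of $a\in T'$, each rounded down to a multiple of $\epsilon$. By Ramsey's theorem, some infinite set of indices is monochromatic. Keep only those intervals, and renumber them.

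For $0\le\theta\le n$, let $G_\theta=\pi(\{2,4,\dots,2n\},\,2(n-\theta)+1)$. Then $G_0\ge\dots\ge G_n$, and $|\pi(T,a)-G_\theta|\le\epsilon$ whenever exactly $\theta$ members of $T$ exceed $a$. Let $R_n\in\{0,\dots,n+1\}$ be an independent random rank with $\Pr(R_n>\theta)=G_\theta$, where $Y^0=\infty$ and $Y^{n+1}=-\infty$.

Given an instance $I$ with $n$ buyers, cut the line into finitely many intervals, each of probability at most $\epsilon/n^2$ under every $\mathcal D_i$. Replace a draw from the $a^{\text{th}}$ interval by a uniform draw from $K_a$, and shuffle the $n$ buyers. This gives a mixture of valid instances. With probability at least $1-2\epsilon$, the $2n$ draws lie in distinct intervals. So, taking order statistics over the first $n$ buyers,
\[\big|\Pr(\text{price}<X^i)-\Pr\nolimits_I(Y^{R_n}<X^i)\big|\le3\epsilon\qquad\text{for } i\le k.\]
The prophet gets at least $k$, and the strategy gets at most $\epsilon+(1+\epsilon)\sum_{i\le k}\Pr(\text{price}<X^i)$. Hence $\EX[S_{R_n}(I)]\ge k\rho_k-O(k\epsilon)$.

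Now let the last buyer instead be uniform on $[\eta^{-2},\eta^{-2}+1]$ with probability $\eta$, and uniform on $[0,\epsilon]$ otherwise. This buyer is served only if the price is at least $X^k$. As $\eta\to0$, the ratio of the strategy is therefore at most $\Pr(\text{price}\ge X^k)+o(1)$. Hence $\Pr_I(X^k<Y^{R_n})\ge\rho_k-4\epsilon$.

Let $w$ be a subsequential limit of the laws of $R_n$ on the compact space $\{0,1,\dots,\infty\}$. It does not depend on any instance. Since $S_t\le k$, the bound on sales passes to the limit. For identically distributed buyers, $\Pr(X^k<Y^t)$ is nonincreasing in $t$ and converges to $A_t$, and $A_t\to0$ as $t\to\infty$. So the second bound gives $\sum_tw_tA_t\ge\rho_k$. \qed

\subsection{Proof of Lemma \ref{lem:asym}}

Let $\Sigma$ be a sum of $m$ independent copies of a fixed variable with mean $0$, variance $2$, and a moment generating function that is finite near $0$. Cram\'er's theorem \cite[XVI.7]{Fel71} states that $\Pr(\Sigma\ge z\sqrt{2m})\sim1-\Phi(z)$, uniformly for $0\le z\le\log m$, where $\Phi$ is the standard normal distribution function. Let $\varphi=\Phi'$. For $\frac12\sqrt{\log m}\le z\le2\sqrt{\log m}$, it follows that
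\begin{equation}\label{eq:cramer}
\Pr(\Sigma\ge z\sqrt{2m})\sim\frac{\varphi(z)}z,\qquad\EX(\Sigma-z\sqrt{2m})^+\sim\sqrt{2m}\,\frac{\varphi(z)}{z^2}.
\end{equation}
The second estimate comes from integrating the tail. The part beyond $\sqrt{2m}\log m$ is negligible by Cauchy--Schwarz.

Since $W$ is a sum of $k$ geometric variables with mean $1$ and variance $2$, we may take $\Sigma=k-W$. With $z=(k-t)/\sqrt{2k}$, we get $1-A_t\sim\varphi(z)/z$ and $t-B_t\sim\sqrt{2k}\,\varphi(z)/z^2$.

The equation defining $s_k$ is $k(1-A_s)=(k-s)+(s-B_s)$. Comparing its sides at $z=\frac12\sqrt{\log k}$ and $z=2\sqrt{\log k}$ shows that the root lies between these points. There $s-B_s=o(k(1-A_s))$, so $1-A_{s_k}\sim d/k$, that is, $\varphi(z)\sim z^2\sqrt{2/k}$. This gives $s_k-B_{s_k}\to2$ and
\[z^2=\log k-2\log\log k-\log(4\pi)+o(1),\]
and we have $d^2/k=2z^2$. Moving $t$ by $O(k^{1/3})$ changes $z^2$ by $o(1)$, which gives the uniformity. Finally, \eqref{eq:tele} yields $2kp_t\ge(k-t)(1-A_t)\sim d^2/k\to\infty$. \qed

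\subsection{Proof of Lemma \ref{lem:one}}

The lower bound is Lemma \ref{lem:sales}. For the upper bound, let $r=\lceil s\rceil$, $m=\lceil k^{4/5}\rceil$, $b=\lceil k^{7/10}\rceil$ and $\nu=r+b-m$. Take $m$ buyers uniform on $[1,2]$. Add $n'$ buyers, each uniform on $[2,3]$ with probability $\nu/n'$ and uniform on $[0,1]$ otherwise. As $n'\to\infty$, the numbers $N$ of values and $M$ of samples above $2$ become independent $\operatorname{Poisson}(\nu)$ variables.

Let $t\in\{r-1,r\}$. Except with probability $e^{-\Omega(k^{2/5})}$, we have $|M-\nu|\le b/2$, and so $m-2b\le t-M\le m$. The price $Y^t$ is then the $(t-M)^{\text{th}}$ largest of the $m$ middle samples. Each middle value exceeds it with probability $(t-M)/(m+1)$. Therefore
\[\EX[Q_t\mid N,M]=N+\frac{m}{m+1}(t-M)=N-M+t-1+o(1).\]
The exceptional event contributes $o(1)$ to the expectations below. By Jensen's inequality,
\[S_t\le\EX\min\{N-M+t-1,\,k\}+o(1)=t-1-\EX\big(N-M-(k-t+1)\big)^++o(1).\]
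Now $N-M$ is a sum of $\nu=k(1-O(k^{-1/5}))$ independent copies of a centered variable with variance $2$. So \eqref{eq:cramer} applies, with a value of $z^2$ within $o(1)$ of the one in the previous proof. The last expectation thus tends to $2$, and $S_t\le t-3+o(1)=B_t-1+o(1)$. \qed

\subsection{Proof of Lemma \ref{lem:smooth}}

We first show that $Z=m_{2r}$, a function of the random pairing of $I$, is rarely small. By Lemmas \ref{lem:sales} and \ref{lem:asym},
\[\EX(Q_R-k)^+=\EX Q_R-S_s(I)\ge s-1-B_s-\tfrac1{10}=\tfrac9{10}-o(1).\]
For any fixed pairing, this expectation is at most $2+o(1)$. For a pairing with $Z\le k$, we have $m_{2r+y}\le k+y$. Since $k-r\sim\sqrt{2k\log k}$, Hoeffding's inequality then bounds the expectation by
\[\sum_{y\ge k-r-1}\exp\Big(-\frac{y^2}{2(k+y)}\Big)=o(1).\]
Hence $\Pr(Z>k)\ge\frac13$.

The variable $Z$ counts the buyers with exactly one number in the top $2r$ positions. Let $Z_i$ be its value after buyer $i$ is deleted. Then $|Z-Z_i|\le4$, and $Z\ne Z_i$ for at most $2r$ buyers. The Efron--Stein inequality \cite{BLM13} gives $\operatorname{Var}Z\le\sum_i\EX(Z-Z_i)^2\le32k$. By Chebyshev's inequality, $\EX Z\ge k-O(\sqrt k)$, and then $\Pr(Z\le k/2)=O(1/k)$.

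Every pairing has $S_t(P)=t+O(1)$ for $|t-r|\le k^{1/3}+1$. So the pairings with $Z\le k/2$ contribute $O(1/k)$ to the second difference. For the others, \eqref{eq:sales} shows that the second difference equals
\[\sum_{l=1}^{t+k-1}\big(\Pr(M_l=t)-\Pr(M_l=t-1)\big)+\Pr(M_{t+k}\le t)-\Pr(M_{t+k-1}\le t-2).\]
When $|l-2r|\le k/4$, we have $k/4\le m_l\le3k$. The difference of the last two terms lies between $0$ and $\Pr(M_{t+k-1}\in\{t-1,t\})=O(k^{-1/2})$. In the sum, the terms with $|l-2r|>k/4$ are exponentially small, by Hoeffding's inequality. For the remaining terms, put $y=l+1-2t$. The standard bound $\Pr(\Bin(m)=x)=O\big(m^{-1/2}e^{-\Omega((m-2x)^2/m)}\big)$ gives
\[|\Pr(M_l=t)-\Pr(M_l=t-1)|=\frac{2|y|}{m_l+1}\Pr(\Bin(m_l+1)=t-c_l)=O\big(|y|k^{-3/2}e^{-\Omega(y^2/k)}\big).\]
Summing over $y$ gives $O(k^{-1/2})$. \qed

\end{document}
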